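# Einstein causality and the minimal tensor product without the split property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Fredenhagen, Imani and Rejzner proved that an additive locally covariant quantum field theory with the split property is causal if and only if it extends to a tensor functor for the minimal C\*-tensor product. We replace the split property by a weaker condition that is necessary and sufficient. For theories with the time-slice axiom we then derive the conclusion from two kinds of physical hypothesis. One is subexponential growth of the number of states along a single sequence of energies. The other is a mass gap together with a quantum energy inequality, with no bound on the number of states above the gap. We also show that the remaining axioms alone do not suffice.

## 1. Setting and known results

We use the framework of [1] in dimension $n\ge2$. A *theory* is a functor $\mathfrak A$ from connected globally hyperbolic spacetimes with admissible embeddings to unital C\*-algebras with injective unital \*-homomorphisms.

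A *region* $O\subset M$ is a nonempty, connected, open, causally convex set, and we regard $\mathfrak A(O)$ as a subalgebra of $\mathfrak A(M)$. A *diamond* is a region with a smooth spacelike Cauchy surface diffeomorphic to $\mathbb R^{n-1}$. We write $O'\Subset O$ if $\overline{O'}$ is compact and contained in $O$.

As in [1], **all theories are additive**: $\bigcup_k\mathfrak A(O_k)$ is dense in $\mathfrak A(M)$ for every exhaustion $O_1\Subset O_2\Subset\cdots$ of $M$. A theory is *causal* if the algebras of spacelike separated regions commute. It satisfies the *time-slice axiom* if $\mathfrak A(O)=\mathfrak A(M)$ whenever $O$ contains a Cauchy surface of $M$.

Call $\mathfrak A$ *tensorial* if it extends to a tensor functor taking disjoint unions to minimal tensor products. This is equivalent to the following.

> **(T)** For mutually spacelike regions $O_1,\dots,O_m$ of any $M$, multiplication extends to an injective \*-homomorphism $\mathfrak A(O_1)\otimes_{\min}\cdots\otimes_{\min}\mathfrak A(O_m)\to\mathfrak A(M)$.

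Indeed, a tensor extension must assign this map to $\bigsqcup O_i\to M$. Conversely, tensor products of these maps are injective and define the extension, and functoriality holds on elementary tensors as in [1]. Clearly (T) implies causality.

The best previous results I know are these.

* Causality implies (T) if every compact inclusion of spacetimes has an intermediate type I factor and these factors are embedded normally [1].
* The split property of a ground state follows if the local maps $a\mapsto e^{-\beta H}a\Omega$ have nuclear norm at most $\exp((\beta_0/\beta)^p)$ [2]. Fewster [3] transported the split property to curved spacetimes. Assuming local quasi-equivalence, he also derived it from a distal split property.
* For diffeomorphism covariant nets on the circle, the split property [5] and the trace class condition [6] are automatic.
* Quantum energy inequalities are linked to nuclearity for towers of free fields [4].
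* Continuity of multiplication for the minimal norm is classical if the algebras are already known to be nuclear or to generate injective von Neumann algebras [7, 8].

Outside chiral conformal theory, I know of no model-independent derivation of tensor independence from energy inequalities.

## 2. New results

Let $N_1,N_2$ be commuting unital C\*-algebras, and let $\mu:N_1\odot N_2\to C^*(N_1,N_2)$ be multiplication on the algebraic tensor product. The pair is *independent* if $\mu$ is isometric for the minimal norm. It has the *Schlieder property* if $ab\neq0$ for all nonzero $a\in N_1$, $b\in N_2$.

For a state $\omega$ on $C^*(N_1,N_2)$ put
$$\nu_\omega(\varepsilon)=\inf\big\{\|\lambda\|:\lambda\in(N_1\otimes_{\min}N_2)^*,\ |\omega(ab)-\lambda(a\otimes b)|\le\varepsilon\|a\|\|b\|\ \text{for all }a,b\big\}.$$
Call $\omega$ *weakly split* if $\liminf_{\varepsilon\to0}\log\nu_\omega(\varepsilon)/\log(1/\varepsilon)=0$.

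A *test pair* of a causal theory is
$$N_1=\mathfrak A(O_1'),\qquad N_2=C^*\big(\mathfrak A(O_2'),\dots,\mathfrak A(O_m')\big),$$
where $m\ge2$, $O_i'\Subset O_i$, and the $O_i$ are mutually spacelike regions.

**Theorem 1.** *A theory is tensorial if and only if it is causal and every test pair has the Schlieder property and a separating family of weakly split states.*

Here "separating" means that no nonzero positive element is annihilated by the whole family. Theorem 1 contains the theorem of [1]. There the type I factors place $N_1$ and $N_2$ on different tensor factors of a Hilbert space, so the Schlieder property holds and $\nu_\omega\le1$ for all $\omega$.

### Counting states

Let $\Sigma$ be a complete, connected, oriented Riemannian manifold and $\mathbb R\times\Sigma$ the ultrastatic spacetime. For connected open $S\subset\Sigma$ write $\mathfrak A(S)=\mathfrak A(D(\{0\}\times S))$, where $D$ is the Cauchy development.

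A *ground state* is a state $\omega$ in whose GNS representation $(\pi,\mathcal H,\Omega)$ the time translations are $\alpha_t=\operatorname{Ad}e^{itH}$, with $H\ge0$ and $\ker H=\mathbb C\Omega$. It is *locally faithful* if it is faithful on $\mathfrak A(S)$ whenever $\overline S$ is compact and different from $\Sigma$. This is the separating half of the Reeh–Schlieder property.

Let $P_E$ be the spectral projection of $H$ for $[0,E]$. For a unital C\*-algebra $N$ on $\mathcal H$, let $\Lambda_N(E)\in[1,\infty]$ be the nuclear norm of $N\ni a\mapsto P_Ea\Omega$. Write $\Lambda_S$ when $N=\pi(\mathfrak A(S))$. Always $\Lambda_N(E)\le\dim P_E\mathcal H$.

**Theorem 2.** *Let $\mathfrak A$ satisfy the time-slice axiom. Suppose that each closed connected oriented $(n-1)$-manifold $\Sigma$ has one metric and one locally faithful ground state such that*
$$\liminf_{E\to\infty}E^{-1}\log\Lambda_S(E)=0\qquad\text{whenever }\overline S\ne\Sigma .$$
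*Then $\mathfrak A$ is causal if and only if it is tensorial.*

The condition of [2] forces $\log\Lambda_S(E)=O(E^{p/(p+1)})$ at all large energies. Theorem 2 allows arbitrary growth between the chosen energies, and it covers ground states that are not split (Example B).

### Energy inequalities

In a ground state representation, let $N$ be a unital C\*-algebra and $(\mathcal M_R)$ a family of unital C\*-subalgebras of $N'$. Consider the following condition.

> **(Q)** For each $\varepsilon>0$ there are $R$ and self-adjoint operators $K_+,K_-\ge0$ such that, with $V(s,t)=e^{isK_+}e^{-itK_-}$:
>
> (Q1) $e^{itK_\pm}\in N'$ for all $t$;
>
> (Q2) $V(s,t)\mathcal M_RV(s,t)^*$ commutes with $\alpha_\tau(N)$ for $s,t\ge0$ and $|\tau|\le2\min(s,t)$;
>
> (Q3) $\|e^{-K_\pm}\Omega-\Omega\|<\varepsilon$.

The operators $K_+$ and $K_-$ need not commute. They represent the two null components of the energy-momentum outside a neighbourhood of the region of $N$. Condition (Q) expresses that these are bounded below, with a bound that tends to zero as the neighbourhood grows. Section 4 makes this precise and shows that in a Minkowski vacuum (Q) follows from the split property for a single pair of regions.

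Let $Y$ be a complete connected oriented Riemannian $(n-2)$-manifold, and let $W_R=\{x^1>R+|x^0|\}\subset\mathbb R^{1,1}\times Y$. Minkowski space is the case $Y=\mathbb R^{n-2}$.

**Theorem 3.** *Let $\mathfrak A$ be causal and satisfy the time-slice axiom. Suppose it has a locally faithful ground state on $\mathbb R^{1,1}\times Y$ for one $Y$. Suppose that for one nonempty connected open $S\Subset\mathbb R\times Y$, either*

*(a) $\liminf_{E\to\infty}E^{-1}\log\Lambda_S(E)<\infty$, or*

*(b) $\Lambda_S(E)<\infty$ for one $E>0$, and (Q) holds for $N=\pi(\mathfrak A(S))$ and $\mathcal M_R=\pi(\mathfrak A(W_R))$, $R>\sup_Sx^1$.*

*Then (T) holds for diamonds $O_1,\dots,O_m$ in every spacetime. If $n=2$, then $\mathfrak A$ is tensorial.*

With a mass gap, $\Lambda_S(E)=1$ for small $E$. **So for massive theories, (b) involves no phase-space condition at all.**

The same mechanism handles regions of arbitrary topology. For a compact connected oriented $(n-1)$-manifold $B$ with nonempty boundary, put $\hat B=B\cup([0,\infty)\times\partial B)$ and $\hat B_R=B\cup([0,R)\times\partial B)$.

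**Theorem 4.** *Let $\mathfrak A$ satisfy the time-slice axiom. Suppose each $\hat B$ has a metric that is a product on $[0,\infty)\times\partial B$, and a ground state such that:*

1. *$\Omega$ is cyclic for $\pi(\mathfrak A(S))$ for every nonempty connected open $S$.*
2. *For $N=\pi(\mathfrak A(\hat B_1))$ we have $\Lambda_N(E)<\infty$ for one $E>0$, and (Q) holds with $\mathcal M_R=\pi(\mathfrak A(\hat B_R))'$, $R\geq1$.*
3. *(Local unitary equivalence.) If $\hat B_{R+1}$ is embedded in a closed Riemannian manifold $\Sigma$, preserving metric and orientation, then $\pi|_{\mathfrak A(\hat B_R)}$ extends to a faithful representation of $\mathfrak A(\mathbb R\times\Sigma)$ on $\mathcal H$.*

*Then $\mathfrak A$ is causal if and only if it is tensorial.*

## 3. Three lemmas

Let $\|\cdot\|_\wedge$ be the projective norm on $N_1\odot N_2$; it is submultiplicative. For $0<\theta<1<C$, a *$(\theta,C)$-element* is an element $X=X_0^*X_0\in N_1\odot N_2$ with $\|X\|_{\min}\le\theta$ and $\|X\|_\wedge\le C$. Put
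$$q(X)=h(\mu(X)),\qquad h(u)=\min\{1,(u-1)_+\},\qquad c=\min\Big\{\frac12,\frac{\log(1/\theta)}{2\log C}\Big\}.$$

Call $X$ a *witness* if $q(X)\ne0$. If $\mu$ is not contractive for the minimal norm, a witness exists for some $\theta,C$: choose $X_0$ with $\|X_0\|_{\min}<1<\|\mu(X_0)\|$. An injective \*-homomorphism of $C^*(N_1,N_2)$ carries witnesses to witnesses with the same constants.

The first lemma is a spectral radius argument in the spirit of [11].

**Lemma 5.** *For every $(\theta,C)$-element $X$, every state $\omega$ and $0<\varepsilon<1$,*
$$\omega(q(X)^2)\le\big(1+\nu_\omega(\varepsilon)/\theta\big)\,\varepsilon^c .$$

*Proof.* For every integer $k\ge0$ we have $q(X)^2\le\mu(X^k)$. Hence $\omega(q(X)^2)\le\nu_\omega(\varepsilon)\theta^k+\varepsilon C^k$. Take $k=\lfloor\log(1/\varepsilon)/(2\log C)\rfloor$. Then $\varepsilon C^k\le\varepsilon^{1/2}$ and $\theta^k\le\theta^{-1}\varepsilon^c$. ∎

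In the next two lemmas, $H\ge0$, $\ker H=\mathbb C\Omega$, $\omega=\langle\Omega,\cdot\,\Omega\rangle$, and $N_1,N_2\subset B(\mathcal H)$ satisfy, for some $\delta>0$,
$$[\alpha_t(N_1),N_2]=0\qquad(|t|\le\delta).\tag{1}$$

**Lemma 6.** *If $\delta E\ge16$, then $\nu_\omega(30e^{-\delta E/4})\le\Lambda_{N_1}(E)$. Consequently every $(\theta,C)$-element satisfies*
$$\|q(X)\Omega\|^2\le12\,\theta^{-1}\Lambda_{N_1}(E)\,e^{-c\delta E/4}.\tag{2}$$

*Proof.* We use a variant of an identity from [2], with a filter adapted to $E$.

Let $k=\lfloor\delta E/8\rfloor$. Let $g(v)$ be the probability density on $\mathbb R$ proportional to $(\sin w/w)^{2k}$, where $w=\delta v/2k$. It is even, and its Fourier transform is supported in $[-\delta,\delta]$. Put $f(u)=\int_u^\infty g$. On $[0,\infty)$ this function decreases from $1/2$ to $0$.

We have $\sin w/w\ge4/5$ on $[-1,1]$, and $v\ge E$ implies $w\ge4$. Therefore
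$$f(E)\le\frac{\int_4^\infty w^{-2k}\,dw}{2(4/5)^{2k}}\le2(5/16)^{2k}\le2e^{-2k}\le15e^{-\delta E/4}.$$

For $a\in N_1$ and $b\in N_2$, (1) gives $\langle\Omega,be^{itH}a\Omega\rangle=\langle\Omega,ae^{-itH}b\Omega\rangle$ when $|t|\le\delta$. By Fourier inversion,
$$\langle\Omega,b\,g(H-y)\,a\Omega\rangle=\langle\Omega,a\,g(H+y)\,b\Omega\rangle\qquad(y\in\mathbb R).$$
Integrating over $y<0$ yields
$$\omega(ab)=\langle\Omega,bf(H)a\Omega\rangle+\langle\Omega,af(H)b\Omega\rangle .$$

Define
$$\lambda(a\otimes b)=\langle\Omega,bf(H)P_Ea\Omega\rangle+\langle P_Ea^*\Omega,f(H)b\Omega\rangle .$$
Then $|\omega(ab)-\lambda(a\otimes b)|\le2f(E)\|a\|\|b\|$.

A nuclear decomposition $P_Ea\Omega=\sum_j\varphi_j(a)\xi_j$ writes each of the two terms of $\lambda$ as a sum of product functionals, of total norm at most $\frac12\sum_j\|\varphi_j\|\|\xi_j\|$. So $\lambda$ has norm at most $\Lambda_{N_1}(E)$ on the minimal tensor product.

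Finally, (2) follows from Lemma 5, since $30e^{-4}<1$ and $30^c<6$. ∎

We use the following consequence of Kirchberg's slice lemma [13, Lemma 4.1.9]: every nonzero closed ideal of $N_1\otimes_{\min}N_2$ contains a nonzero elementary tensor. Applied to $\ker\mu$, it gives:

> **(S)** A pair with the Schlieder property and no witness is independent.

**Lemma 7.** *If $\omega$ is faithful on $N_1$ and on $N_2$, the pair has the Schlieder property.*

*Proof.* This is the classical argument. Borchers' theorem [12] states the following for a semibounded generator. If projections $p_1,p_2$ satisfy $p_1p_2=0$ and $[\alpha_t(p_1),p_2]=0$ for small $|t|$, then $\alpha_t(p_1)p_2=0$ for all $t$.

If $ab=0$, apply this to the support projections of $a^*a$ and $bb^*$. Then $\langle\Omega,p_1e^{-itH}p_2\Omega\rangle=0$ for all $t$. Averaging over $t$ gives $\omega(p_1)\omega(p_2)=0$. By faithfulness, $a=0$ or $b=0$. ∎

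## 4. Positivity of local energy excludes witnesses

By (2), the probability of $q(X)$ decays exponentially when the two algebras are moved apart. We show that this is incompatible with moving them apart by positive generators of small energy, unless that probability is zero.

**Proposition 8.** *Let $H\ge0$ with $\ker H=\mathbb C\Omega$, and let $\Lambda_N(E)<\infty$ for some $E>0$. Given $\theta$ and $C$, put $\kappa=cE/4\pi$ and choose $\varepsilon>0$ with $e^\kappa(1-2\varepsilon)>1$. Let $\mathcal M_R$ and $K_\pm\ge0$ satisfy (Q1)–(Q3) for this $\varepsilon$.*

*Suppose that $\alpha_\tau(N_1)\subset N$ and $\alpha_\tau(N_2)\subset\mathcal M_R$ for all small $|\tau|$. Then $q(X)\Omega=0$ for every $(\theta,C)$-element $X\in N_1\odot N_2$.*

*Proof.* Write $q=q(X)$ and $q_\tau=\alpha_\tau(q)$, with $|\tau|$ small.

*Step 1: decay for real parameters.* Let $s,t\ge r\ge8/E$ and $V=V(s,t)$. By (Q1), $Vq_\tau V^*=q(X')$ for a $(\theta,C)$-element $X'$ of $N\odot V\mathcal M_RV^*$. By (Q2), this pair satisfies (1) with $\delta=2r$. So (2) gives a constant $L$, independent of $r$, such that
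$$\|q_\tau V(s,t)^*\Omega\|\le Le^{-\pi\kappa r}\qquad(s,t\ge r).\tag{3}$$

*Step 2: decay for complex parameters.* For $\operatorname{Im}z,\operatorname{Im}w\ge0$ put
$$\Phi(z,w)=e^{izK_-}e^{iwK_+}\Omega .$$
This function is continuous, holomorphic in the interior, and of norm at most $1$. Also $\Phi(t,-s)=V(s,t)^*\Omega$.

For a unit vector $\eta$ define, on the upper half-plane,
$$G_r(u)=\Big\langle\eta,\ q_\tau\,\Phi\Big(-\frac1u,\ -\frac1{u+1/r}\Big)\Big\rangle .$$
It is holomorphic, bounded by $1$, and continuous up to the boundary except possibly at two points.

For $u\in(-1/r,0)$, the first argument of $\Phi$ exceeds $r$ and the second is below $-r$. So $|G_r|\le Le^{-\pi\kappa r}$ on that interval, by (3). The two-constants theorem gives
$$|G_r(u)|\le\big(Le^{-\pi\kappa r}\big)^{m_r(u)},\qquad m_r(u)=\frac1\pi\int_{-1/r}^0\frac{\operatorname{Im}u}{|u-x|^2}\,dx .$$

Fix $z$ in the upper half-plane, put $u=-1/z$, and let $r\to\infty$. Then $\pi r\,m_r(u)\to\operatorname{Im}u/|u|^2=\operatorname{Im}z$, and $G_r(u)\to\langle\eta,q_\tau\Phi(z,z)\rangle$. Hence
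$$\|q_\tau\Phi(z,z)\|\le e^{-\kappa\operatorname{Im}z}.\tag{4}$$

*Step 3: a common null vector.* Put $\Psi(z)=e^{-i\kappa z}\Phi(z,z)$ and
$$\xi=\Psi(i)-\frac1\pi\int_{\mathbb R}\frac{\Psi(x)}{1+x^2}\,dx .$$
This vector does not depend on $\tau$. By (4), $q_\tau\Psi$ is bounded and holomorphic in the upper half-plane, so it is the Poisson integral of its boundary values. Thus $q_\tau\xi=0$.

By (Q3), $\|e^{-K_-}e^{-K_+}\Omega-\Omega\|<2\varepsilon$. The integral term in $\xi$ has norm at most $1$. Therefore
$$\operatorname{Re}\langle\Omega,\xi\rangle\ge e^\kappa(1-2\varepsilon)-1>0 .$$

*Step 4: a Reeh–Schlieder argument.* The function $\tau\mapsto qe^{-i\tau H}\xi$ is holomorphic in the lower half-plane and continuous on its closure. By Step 3 it vanishes on a real interval, so it vanishes identically. Put $\tau=-i\beta$ and let $\beta\to\infty$. This gives $\langle\Omega,\xi\rangle\,q\Omega=0$, so $q\Omega=0$. ∎

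### Where (Q) comes from

Consider a Minkowski vacuum of a causal theory, with $N$ and $\mathcal M_R$ as in Theorem 3. Let $\ell_\pm=(\pm1,1,0,\dots,0)$. Translation by $t\ell_\pm$ is implemented by $e^{\pm itP_\pm}$, with $P_\pm\ge0$.

Condition (Q2) holds if
$$\operatorname{Ad}e^{\pm itK_\pm}=\operatorname{Ad}e^{\pm itP_\pm}\quad\text{on }\mathcal M_R\qquad(t\ge0),\tag{5}$$
because $W_R+s\ell_++t\ell_-$ stays inside $W_R$ under time shifts of size at most $2\min(s,t)$.

By Trotter's formula, (5) holds if $K_\pm$ is the closure of an essentially self-adjoint difference $P_\pm-T_\pm$, with $T_\pm$ self-adjoint and affiliated with $\mathcal M_R'$. Since $(1-e^{-u})^2\le u$, (Q3) holds if $\langle\Omega,K_\pm\Omega\rangle<\varepsilon^2$. After subtracting the vacuum expectation value, these requirements say that the cut-off null momenta are bounded below by a constant close to zero. In this sense (Q) is a quantum energy inequality.

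**Proposition 9.** *In this setting, suppose that one pair $(N,\mathcal M_{R_0})$ is split in the standard form: there is a unitary $Z:\mathcal H\to\mathcal H\otimes\mathcal H$ with $ZabZ^*=a\otimes b$. Then (Q) holds.*

*Proof.* Following [10], put $K^0_\pm=Z^*(1\otimes P_\pm)Z$. These operators are positive, satisfy (Q1) and (5), and annihilate $\eta=Z^*(\Omega\otimes\Omega)$. The vectors $\eta$ and $\Omega$ induce the same state on $N$, so $\Omega=v\eta$ for a partial isometry $v\in N'$.

The vacuum representation is irreducible, and $\bigcup_R\mathcal M_R'$ contains all local observables. So the algebras
$$(N\cup\mathcal M_R)'=Z^*(N'\,\bar\otimes\,\mathcal M_R')Z\qquad(R\ge R_0)$$
increase to a weakly dense subalgebra of $N'$. By the Kaplansky and Russo–Dye theorems, one of them contains a unitary $u$ with $\|u\eta-\Omega\|<\varepsilon$.

For that $R$, the operators $K_\pm=uK^0_\pm u^*$ satisfy (Q1) and (5). They annihilate $u\eta$, which gives (Q3). ∎

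## 5. Moving test pairs between spacetimes

Fix mutually spacelike regions $O_1,\dots,O_m\subset M$, with $m\ge2$, and regions $O_i'\Subset O_i$.

Choose a smooth spacelike Cauchy surface $\Sigma_i$ of $O_i$. The causal shadow of $\overline{O_i'}$ on $\Sigma_i$ is compact. So it lies in the interior of a compact connected submanifold $B_i\subset\Sigma_i$ of codimension zero, and $O_i'\subset D(\operatorname{int}B_i)$. If $O_i$ is a diamond, take $B_i$ to be a closed disc.

A compact, spacelike, acausal submanifold with boundary, connected or not, extends to a smooth spacelike Cauchy surface [14, Theorem 1.1 and the remark after its proof]. Hence the disjoint sets $B_i$ lie in one such surface $\Sigma_M$ of $M$.

Since $\Sigma_M$ is connected and $m\ge2$, each $B_i$ has nonempty boundary. In particular no $\Sigma_i$ is compact, for otherwise we could take $B_i=\Sigma_i$. So for $n=2$ all the $O_i$ are diamonds.

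The next lemma is a form of the Fulling–Narcowich–Wald deformation argument, as used in [3].

**Lemma 10.** *Assume the time-slice axiom. Let $U\subset\Sigma_M$ be a connected open set containing the $B_i$. Let $\phi:U\to\Sigma$ be an orientation-preserving open embedding into a complete Riemannian manifold, and let $T_i$ be connected open neighbourhoods of $\phi(B_i)$. Then there is an injective unital \*-homomorphism*
$$\iota:\mathfrak A(D(U))\to\mathfrak A(\mathbb R\times\Sigma)\quad\text{with}\quad\iota(\mathfrak A(O_i'))\subset\mathfrak A(T_i).$$

*Proof.* Identify $U$ with $\phi(U)$, and shrink the $T_i$ so that they lie in $U$. Let $M_0$ and $M_1$ be the developments of $U$ in $M$ and in $\mathbb R\times\Sigma$. By [14, Theorem 1.2],
$$M_j\cong\big(\mathbb R\times U,\ \beta_j(dt^2-k_j(t))\big),$$
where all slices are Cauchy surfaces and $\{0\}\times U$ is the given one.

Let $\chi\ge0$ be smooth, equal to $1$ for $t\le\epsilon$ and to $0$ for $t\ge2\epsilon$. Let $I$ be $\mathbb R\times U$ with the metric
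$$\beta\big(dt^2-\chi(t)k_0(t)-\chi(-t)k_1(t)\big),$$
where $\beta>0$ equals $\beta_0$ for $t\le-2\epsilon$ and $\beta_1$ for $t\ge2\epsilon$.

A causal curve of $I$ is causal for $M_0$ where $t\le\epsilon$, and for $M_1$ where $t\ge-\epsilon$. So $t$ is unbounded in both directions along every inextendible causal curve, and the slices are Cauchy surfaces of $I$. The common parts $\{t<-2\epsilon\}$ and $\{t>2\epsilon\}$, together with the time-slice axiom, give isomorphisms $\mathfrak A(M_0)\cong\mathfrak A(I)\cong\mathfrak A(M_1)$. These define $\iota$.

Choose connected open sets with $B_i\subset S_i\Subset S_i'\Subset T_i$. On compact sets, the coordinate speed of causal curves in all three metrics is bounded independently of $\epsilon$. So for small $\epsilon$,
$$\begin{aligned}
D_{M_0}(\{0\}\times\operatorname{int}B_i)&\subset D_{M_0}(\{-3\epsilon\}\times S_i),\\
D_I(\{-3\epsilon\}\times S_i)&\subset D_I(\{3\epsilon\}\times S_i'),\\
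D_{M_1}(\{3\epsilon\}\times S_i')&\subset D_{M_1}(\{0\}\times T_i).
\end{aligned}$$

The developments of $\{-3\epsilon\}\times S_i$ in $M_0$ and in $I$ both contain its development in the common part. By the time-slice axiom their algebras are therefore identified. The same holds for $\{3\epsilon\}\times S_i'$ in $I$ and $M_1$. The three inclusions now give the claim. ∎

## 6. Proofs of the theorems

Tensorial theories are causal, so assume that $\mathfrak A$ is causal.

To prove (T), it suffices to show that each family $(O_i')$ has a labelling for which the test pair is independent. Induction on $m$ then shows that multiplication is isometric on $\bigodot_i\mathfrak A(O_i')$, and additivity extends this to $\bigodot_i\mathfrak A(O_i)$. The same reduction applies within the class of diamonds.

**Proof of Theorem 1.** If (T) holds, test pairs are independent. They then have the Schlieder property, and $\nu_\omega\le1$ for every state.

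Conversely, Lemma 5 gives $\omega(q(X)^2)=0$ for every weakly split state $\omega$. A separating family of such states therefore excludes witnesses. Apply (S). ∎

**Proof of Theorem 2.** Choose a compact connected submanifold of $\Sigma_M$, with nonempty boundary, whose interior $U$ contains all the $B_i$. If $\Sigma_M$ is compact, remove a small open disc away from the $B_i$. Let $\Sigma$ be the double of this submanifold, with the metric and state given by the hypothesis.

Apply Lemma 10 with sets $T_i\Subset U$ having disjoint closures. The state is faithful on the algebra of $U\subset\Sigma$, which contains the image of the test pair. That image satisfies (1) for any $\delta$ smaller than the distances between the $T_i$.

Let $E\to\infty$ in (2) along a sequence with $\log\Lambda_{T_1}(E)=o(E)$. This gives $q(X)\Omega=0$, hence $q(X)=0$. So there is no witness, and Lemma 7 and (S) finish the proof. ∎

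**Proof of Theorem 3.** Here the $B_i$ are discs. We claim that, for a suitable labelling and every $R>\sup_Sx^1$, there is an embedding $\phi:U\to\mathbb R\times Y$ as in Lemma 10 with
$$\phi(B_1)\subset S,\qquad\phi(B_j)\subset\{x^1>R\}\quad(j\ge2).$$

For $n=2$, take an interval $U$ containing all the $B_i$, and let $B_1$ be the leftmost one.

For $n\ge3$, use the disc theorem [15, Ch. 8, §3]. In a connected oriented manifold of dimension at least two, orientation-preserving diffeomorphisms act transitively on $m$-tuples of disjoint smoothly embedded closed discs. So the $B_i$ lie in an open set $U\cong\mathbb R^{n-1}$. Embed $U$ in $\mathbb R\times Y$ and apply the disc theorem again. This proves the claim.

Lemma 10, with $T_1\Subset S$ and $T_j\Subset\{x^1>R\}$, now gives a copy of the test pair on $\mathcal H$ for every such $R$. The state is faithful on the C\*-algebra that this copy generates. Small time translates of its two algebras lie in $\pi(\mathfrak A(S))$ and $\pi(\mathfrak A(W_R))$ respectively. By Lemma 7 the pair has the Schlieder property.

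Suppose the test pair has a witness $X$. Its constants $\theta,C,c$ are the same in every copy, so they do not depend on $R$.

In case (a), (1) holds with $\delta\to\infty$ as $R\to\infty$. Choose $R$ so that $c\delta/4>\liminf E^{-1}\log\Lambda_S(E)$. Then (2) gives $q(X)\Omega=0$.

In case (b), choose $\varepsilon$ as in Proposition 8, and then $R$ and $K_\pm$ from (Q). Proposition 8, applied to the copy for this $R$, gives $q(X)\Omega=0$.

In either case faithfulness gives $q(X)=0$, a contradiction. Apply (S). The last assertion follows because, for $n=2$ and $m\ge 2$, the $O_i$ are always diamonds. ∎

**Proof of Theorem 4.** Take $B=B_1$, and let $\Sigma$ be the double used for Theorem 2. Given $R\ge1$, identify $B_1$ together with a collar that avoids the other $B_j$ with $\hat B_{R+3}$. Give $\Sigma$ a metric that agrees with the metric of $\hat B$ on $\hat B_{R+2}$.

Apply Lemma 10 with $T_1=\hat B_{1/2}$ and with the other $T_j$ disjoint from $\hat B_{R+2}$. Compose $\iota$ with a faithful extension of $\pi|_{\mathfrak A(\hat B_{R+1})}$, which exists by hypothesis 3. This realizes the test pair on $\mathcal H$ with
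$$N_1\subset\pi(\mathfrak A(\hat B_{1/2})),\qquad N_2\subset\pi(\mathfrak A(\hat B_{R+1}))'.$$
Hence $\alpha_\tau(N_1)\subset N$ and $\alpha_\tau(N_2)\subset\mathcal M_R$ for $|\tau|<1/2$.

Both algebras commute with the algebra of a small ball in $(1,2)\times\partial B$. By hypothesis 1, $\Omega$ is therefore separating for $C^*(N_1,N_2)$, and Lemma 7 gives the Schlieder property.

If a witness exists, choose $\varepsilon$ from its constants as in Proposition 8, and then $R$ from (Q). Proposition 8 gives $q(X)\Omega=0$, a contradiction. Apply (S). ∎

The method also weakens the hypothesis under which [2] obtains injectivity of local algebras. Compare [9], where subexponential spectral growth of a Dirichlet form, at all large energies, is shown to imply injectivity.

**Corollary 11.** *In a ground state representation, let $\Omega$ be cyclic for $A=\pi(\mathfrak A(O))$. Suppose $\liminf_{E\to\infty} E^{-1}\log\Lambda_{\pi(\mathfrak A(O'))}(E)=0$ for all regions $O'\Subset O$. Then $A''$ is injective.*

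*Proof.* The pair $(\pi(\mathfrak A(O')),A')$ satisfies (1) for some $\delta>0$. Let $\|X_0\|_{\min}<1$. By (2), the spectral measure of $\mu(X_0^*X_0)$ in $\Omega$ is carried by $[0,1]$, so $|\omega(\mu(X_0))|\le1$.

By additivity, $\omega\circ\mu$ extends to a state on $A\otimes_{\min}A'$. Since $\Omega$ is cyclic, $\mu$ extends to its GNS representation. By [8, Proposition 3.6.5], there is then a unital completely positive map $B(\mathcal H)\to A'$ that fixes $A'$. So $A'$ is injective, and hence so is $A''$. ∎

## 7. Examples

**A. Some extra hypothesis is necessary.** Let $\mathcal D=C_r^*(\mathbb F_2)$. By Takesaki's classical example, the maximal and minimal norms on $\mathcal D\odot\mathcal D$ differ. Let $\Gamma(M)$ be the set of inextendible unparametrized timelike geodesics of $M$, and put
$$\mathfrak A(M)=\bigotimes_{\gamma\in\Gamma(M)}^{\max}\mathcal D ,$$
the inductive limit over finite subsets.

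A timelike geodesic meets a causally convex set in a connected segment. So embeddings induce injections of the sets $\Gamma$, and $\mathfrak A$ is a theory. Every geodesic meets some member of any open cover, and meets every Cauchy surface. This gives additivity and the time-slice axiom. No timelike geodesic meets two spacelike separated regions, which gives causality.

Two such regions contain copies of $\mathcal D$ that generate $\mathcal D\otimes_{\max}\mathcal D$. Hence $\mathfrak A$ is not tensorial.

No other C\*-completion repairs this. A tensor product on the category of observables must preserve injections, and $\mathcal D$ embeds in the nuclear algebra $C(\partial\mathbb F_2)\rtimes\mathbb F_2$. So any such tensor product induces the minimal norm on $\mathcal D\odot\mathcal D$.

**B. The hypothesis of Theorem 2 does not imply the split property.** Fix metrics on the countably many closed connected oriented manifolds $\Sigma_1,\Sigma_2,\dots$, and fix two small balls with disjoint closures in $\Sigma_1$.

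Take the Weyl theory with $n_j$ free scalar fields of mass $m_j>0$, for $j\ge1$. Its ground states are locally faithful, by simplicity of the Weyl algebra and the Reeh–Schlieder theorem [16].

Choose the parameters inductively. Given $m_j$, the Reeh–Schlieder property provides self-adjoint contractions $a_j,b_j$ of one such field, localized in the two balls, with mean zero and $\omega(a_jb_j)=c_j>0$. Take $n_j\ge j/c_j^2$.

Finitely many massive free fields on a closed manifold have $\operatorname{Tr}e^{-\beta H}<\infty$ for all $\beta>0$. So there is $E_j\ge j+m_j$ such that the fields chosen so far satisfy $\log\dim P_{E_j}\mathcal H\le E_j/j$ on $\Sigma_1,\dots,\Sigma_j$. Take $m_{j+1}>E_j$. The later fields add no states of energy at most $E_j$, so the hypothesis of Theorem 2 holds.

Now sum over the $n_j$ copies:
$$Z_j=\frac1{n_jc_j}\sum_{p=1}^{n_j}a_j^{(p)}b_j^{(p)} .$$
This operator has mean $1$ in $\omega$ and mean $0$ in the product state $\omega\otimes\omega$. Its variance is at most $1/j$ in both. Its spectral projections $e_j$ for $[\frac12,\infty)$ thus satisfy $\omega(e_j)\to1$.

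If the pair were split, $\omega\otimes\omega$ would be a faithful normal state on the von Neumann algebra it generates, with $(\omega\otimes\omega)(e_j)\to0$. That would force $e_j\to0$ strongly, a contradiction.

**C. The exponential threshold in Lemma 6 is sharp.** We use semicircular systems; compare the free-probability nets of [17].

Let $\psi(t)=\sum_{j\ge1}c_j\sin jt$ be smooth, nonzero, nonnegative on $(0,\pi)$ and zero near $0$, with $\sum|c_j|=1$. Then
$$\sigma:=\sum_jc_j=\frac1\pi\int_0^\pi\psi(t)\cot(t/2)\,dt>0 .$$
Put $u_j=|c_j|^{1/2}$ and $v_j=\operatorname{sign}(c_j)u_j$.

On the full Fock space over $\ell^2(\mathbb N)\otimes\mathbb C^k$, let $H$ be the second quantization of multiplication by $j$. Then $\dim P_E\mathcal H=(k+1)^{\lfloor E\rfloor}$. With left and right creation operators $l$ and $r$, put
$$a_p=l(u\otimes e_p)+l(u\otimes e_p)^*,\qquad b_p=r(v\otimes e_p)+r(v\otimes e_p)^* .$$

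Each commutator $[\alpha_t(a_p),b_{p'}]$ is a constant multiple of $\psi(t)P_0$. So the algebras generated by the $a_p$ and by the $b_p$ satisfy (1).

The $l(u\otimes e_p)$ are isometries with orthogonal ranges, so $\|\sum_pa_p\otimes b_p\|_{\min}\le4\sqrt k$. On the other hand, $\omega(\sum_pa_pb_p)=k\sigma$. Thus $\omega\circ\mu$ is not contractive for the minimal norm once $k>16/\sigma^2$.

Rescaling $H$ makes the exponential growth rate as small as we like. So for general pairs satisfying (1), the value $0$ in the growth condition cannot be replaced by any positive constant. This example is not a locally covariant theory.

## 8. Limits of the results

For $n\ge3$, Theorem 3 concerns diamonds. Arbitrary regions require Theorem 2 or Theorem 4, and I have not verified the hypotheses of Theorem 4 in a concrete model. I do not know whether (Q) and a mass gap imply the split property itself, or whether (Q) can be omitted from Theorem 3(b).

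## References

1. R. Brunetti, K. Fredenhagen, P. Imani, K. Rejzner, *The locality axiom in quantum field theory and tensor products of C\*-algebras*, Rev. Math. Phys. 26 (2014) 1450010; arXiv:1206.5484.
2. D. Buchholz, C. D'Antoni, K. Fredenhagen, *The universal structure of local algebras*, Commun. Math. Phys. 111 (1987) 123–135.
3. C. J. Fewster, *The split property for locally covariant quantum field theories in curved spacetime*, arXiv:1501.02682.
4. C. J. Fewster, *The split property for quantum field theories in flat and curved spacetimes*, arXiv:1601.06936.
5. V. Morinelli, Y. Tanimoto, M. Weiner, *Conformal covariance and the split property*, arXiv:1609.02196.
6. A. G. Henriques, J. E. Tener, *A genus zero functorial CFT associated to the vacuum sector of a conformal net*, arXiv:2608.24437.
7. E. G. Effros, E. C. Lance, *Tensor products of operator algebras*, Adv. Math. 25 (1977) 1–34.
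8. N. P. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
9. F. Cipriani, J.-L. Sauvageot, *Amenability and subexponential spectral growth rate of Dirichlet forms on von Neumann algebras*, arXiv:1611.01749.
10. D. Buchholz, S. Doplicher, R. Longo, *On Noether's theorem in quantum field theory*, Ann. Phys. 170 (1986) 1–17.
11. M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988) 97–110.
12. H.-J. Borchers, *A remark on a theorem of B. Misra*, Commun. Math. Phys. 4 (1967) 315–323.
13. M. Rørdam, *Classification of nuclear, simple C\*-algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.
14. A. N. Bernal, M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006) 183–197; arXiv:gr-qc/0512095.
15. M. W. Hirsch, *Differential Topology*, Springer, 1976.
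16. R. Verch, *Antilocality and a Reeh–Schlieder theorem on manifolds*, Lett. Math. Phys. 28 (1993) 143–154.
17. C. D'Antoni, R. Longo, F. Rădulescu, *Conformal nets, maximal temperature and models from free probability*, J. Operator Theory 45 (2001) 195–208.
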